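\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Failure of monotonicity]{Failure of monotonicity for area minimization among graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mooney and Savin showed that minimizing area among graphs in higher codimension can produce vertical pieces that are not minimal, and asked whether the minimizers still obey some monotonicity formula. We show that they do not. In every dimension $n \geq 2$ and codimension $m \geq 2$, minimizers of mass among Cartesian currents can have arbitrarily small mass ratio in interior balls centered on their support. For $n \geq 3$ we prove that the vertical cylinder over any embedded planar curve (any arc, if $m = 2$) is a varifold limit of minimizers. This holds also for the limits of minimizing sequences of Lipschitz graphs. For $n,\,m \geq 4$, lower density bounds fail even under uniform bounds on the mass and the boundary values.
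\end{abstract}
\maketitle

\section{Introduction}
The regularity theory of minimal submanifolds starts from the monotonicity formula. If $T$ is a stationary $n$-dimensional integral current with mass measure $\mu_T$, then the mass ratio
$$\Theta_T(p,\,r) := \frac{\mu_T(B_r(p))}{\omega_n r^n}$$
is nondecreasing in $r$ as long as the ball avoids the boundary. This gives the bound $\Theta_T \geq 1$ on the support and the existence of tangent cones, and it underlies Allard's theorem (see \cite{Al}, \cite{Si}).

This paper concerns area minimization among graphs. Throughout, $\Omega$ is the unit ball in $\R^n$, and $\varphi : \partial\Omega \rightarrow \R^m$ is smooth. When $m = 1$ the restriction to graphs costs nothing: the least-area graph is smooth and minimizes mass among all currents \cite{Giu}. When $m \geq 2$, Lawson and Osserman \cite{LO} found data that bound no Lipschitz minimal graph. Minimizing sequences still converge as currents. Their limits are Cartesian currents in the sense of Giaquinta-Modica-Sou\v{c}ek \cite{GMS}, and may contain vertical pieces. One can also minimize mass directly among Cartesian currents.

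In the symmetric examples of Ding-Yuan \cite{DY} the limit is an area-minimizing submanifold. Mooney and Savin \cite{MS} showed that this is not a general fact. For $n = 3$ and $m = 2$ they built a minimizer with a vertical patch of nonzero mean curvature. Their example is a $C^{1,1}$ submanifold close to a plane, so its mass ratios are still almost monotone. They proposed a regularity theory for minimizers, and singled out the following as its first step.

\begin{quest}[\cite{MS}, Remark 1.3]\label{Quest}
Do minimizers of mass among Cartesian currents satisfy some version of the monotonicity formula?
\end{quest}

To play its usual role, such a formula should at least imply that
\begin{equation}\label{Mono}
\Theta_T(p,\,r) \leq C\,\Theta_T(p,\,R) \quad \text{whenever } r < R \text{ and } B_R(p) \subset \Omega \times \R^m.
\end{equation}
We show that (\ref{Mono}) is false for every constant $C$, in all dimensions and codimensions larger than one.

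We use two terms, defined precisely in Section \ref{Prelims}. The \emph{Cartesian minimizers} include the currents in Question \ref{Quest}. The \emph{graphical minimizers} form a larger class, which also includes all limits of minimizing sequences of Lipschitz graphs.

\begin{thm}\label{Thin}
Let $n \geq 2$, $m \geq 2$ and $\delta > 0$. There is a smooth map $\varphi$ such that every Cartesian minimizer $T$ with data $\varphi$ has a point $p \in B_{1/2} \times \R^m$ with
\begin{equation}\label{Small}
\lim_{r \rightarrow 0}\Theta_T(p,\,r) \geq 1 \quad \text{and} \quad \Theta_T(p,\,1/2) < \delta.
\end{equation}
\end{thm}

In dimension $n \geq 3$ much more is true. A minimizer can be close to a vertical cylinder of essentially arbitrary shape.

\begin{thm}\label{Wall}
Let $n \geq 3$ and $m \geq 2$. Let $D \subset \R^2$ be a bounded open set whose boundary $\gamma$ is smooth and meets the open unit disk. If $m = 2$, assume that no component of $\gamma$ is contained in the closed unit disk. Set
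$$W := \{(x,\,y) \in \Omega \times \R^m : (x_1,\,x_2) \in \gamma,\ y_2 = \dots = y_m = 0\}.$$
There are smooth maps $\varphi_k$ with the following property. If $T_k$ is any graphical minimizer with data $\varphi_k$, then after suitable translations in the $y_1$ direction, $T_k$ converges to $W$ with multiplicity one, both as currents and as varifolds.
\end{thm}

Thus minimizers satisfy no uniform local bound on the first variation, and no local convex hull property. We also obtain the failure of (\ref{Mono}) for limits of minimizing sequences, in the dimensions of \cite{MS}.

\begin{cor}\label{Ratio}
Let $n \geq 3$, $m \geq 2$ and $\delta > 0$. There is a smooth map $\varphi$ such that every graphical minimizer satisfies $\Theta_T(p,\,1/2) < \delta\,\Theta_T(p,\,r)$ for some $p \in \{0\} \times \R^m$ and $r < 1/2$. If $m \geq 3$, then Theorem \ref{Thin} holds for graphical minimizers.
\end{cor}

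In these examples the total mass is large, so one might still hope for (\ref{Mono}) with a constant, or a range of radii, depending on the mass. In dimension and codimension at least four we rule this out as well.

\begin{thm}\label{Bounded}
Let $n \geq 4$ and $m \geq 4$. There is a constant $C(n)$ such that for every $\delta > 0$ there is a smooth map $\varphi$ with $|\varphi| \leq C(n)$ for which the following holds. Every graphical minimizer $T$ with data $\varphi$ has mass at most $C(n)$, and has a point $p \in B_{1/2} \times \R^m$ satisfying (\ref{Small}).
\end{thm}

\begin{rem}
The range of Theorem \ref{Thin} is optimal, since minimizers are stationary when $m = 1$ or $n = 1$. The restriction $n \geq 3$ in Theorem \ref{Wall} is also needed. For $n = 2$ the least-area disk is a smooth minimal graph \cite{LO}, hence a stationary graphical minimizer. Theorem \ref{Thin} shows that this disk need not minimize mass among Cartesian currents. In particular, non-stationary Cartesian minimizers occur already for $n = m = 2$, one dimension below the example in \cite{MS}.
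\end{rem}

\begin{rem}
In our results the data depend on $\delta$. We do not construct a single minimizer with an interior point of density zero. We also do not settle the qualitative regularity statements proposed in \cite{MS}. What we show is that they cannot be reached through uniform density estimates.
\end{rem}

The mechanism is the same in all three theorems. A Cartesian current covers almost every point of $\Omega$ exactly once, and with positive orientation. This couples pieces of the current that lie over the same points of $\Omega$, however far apart they are in $\R^m$. We use the boundary data to create large, nearly vertical minimal sheets, which are expensive to move. These sheets determine the height of the horizontal part over each region of $\Omega$. Where two regions meet, the current must contain a wall joining the two heights. The wall is too light to move the sheets, so it keeps the shape that they impose. We never identify the minimizers. We only compare them with one explicit competitor, using a calibration that vanishes near the wall.

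Several ingredients have precedents. The combination of a calibration with the sign of the horizontal Jacobian comes from \cite{MS}; see Tsai-Wang \cite{TW} for a recent study of calibrations of minimal graphs. Calibrations that vanish away from the surface are in the spirit of Lawlor \cite{La}. That thin tubes make the area of graphs behave nonlocally was found by Acerbi-Dal Maso \cite{AD}, for the relaxed area of a fixed map; see Mucci-Scala \cite{MuS} for recent work on relaxed energies of this type. The cancellation of a commutator in Section \ref{Two} is the one behind the ``double eight'' examples in \cite{GMS}, and the map $\phi$ in Section \ref{Mass} is a cavitation in the sense of Ball \cite{Ba}.

The paper is organized as follows. Section \ref{Prelims} contains definitions and a comparison lemma. We prove Theorem \ref{Thin} in Section \ref{Two}, Theorem \ref{Wall} and Corollary \ref{Ratio} in Section \ref{Prescribed}, and Theorem \ref{Bounded} in Section \ref{Mass}.

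\section{Preliminaries}\label{Prelims}

\subsection{Cartesian Currents}
We write points of $\R^n \times \R^m$ as $(x,\,y)$, and set $dx = dx_1 \wedge \dots \wedge dx_n$. We identify forms with multivectors, and $|\cdot|$ is the Euclidean norm. An integer rectifiable $n$-current $T$ acts by $T(\Phi) = \int \langle \Phi,\,\vec{T}\rangle\,d\mu_T$. It has mass $\M(T)$, and its density is at least one at $\mu_T$-almost every point \cite{Si}. We denote by $\nabla^T$ the gradient along its tangent planes, and by $G_u$ the graph of a Lipschitz map $u : \overline{\Omega} \rightarrow \R^m$.

Let $\cC(\varphi)$ be the class of integer rectifiable $n$-currents $T$ in $\R^{n+m}$ of finite mass, supported in $\overline{\Omega} \times \R^m$, such that $\partial T$ is the graph of $\varphi$ and
$$\nu_T := \langle dx,\,\vec{T}\rangle\,\mu_T \geq 0.$$
We call $\nu_T$ the horizontal measure of $T$. As in \cite{MS}, a Cartesian current with data $\varphi$ is a weak limit of graphs of Lipschitz maps, equal to $\varphi$ on $\partial\Omega$, with bounded areas and $L^1$ norms. Such currents belong to $\cC(\varphi)$ by the closure theorem of Federer-Fleming \cite{FF}.

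We say that $T \in \cC(\varphi)$ is
\begin{itemize}
\item a \emph{graphical minimizer} if $\M(T) \leq \M(G_u)$ for every Lipschitz map $u$ with boundary data $\varphi$;
\item a \emph{Cartesian minimizer} if $\M(T) \leq \M(T')$ for every Cartesian current $T'$ with data $\varphi$.
\end{itemize}
Limits of minimizing sequences are graphical minimizers, by the lower semicontinuity of mass. A current that minimizes mass among Cartesian currents, or in the larger class $\cC(\varphi)$, is a Cartesian minimizer. So our results do not depend on which of the usual definitions of Cartesian current one adopts.

We call an $n$-form \emph{exact} if it equals $d\Xi$, where $\Xi$ is smooth and both $\Xi$ and $d\Xi$ are bounded on $\overline{\Omega} \times \R^m$. Cutting off at large $|y|$ shows that
\begin{equation}\label{Stokes}
T(d\Xi) = T'(d\Xi) \quad \text{for all } T,\,T' \in \cC(\varphi).
\end{equation}
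The forms $\psi(x)\,dx$ are exact. Comparing with a graph, we see that
\begin{equation}\label{Marginal}
\text{the projection of } \nu_T \text{ to } \R^n \text{ is Lebesgue measure on } \Omega.
\end{equation}
We will also use the pointwise bounds
$$|\langle df \wedge \Phi,\,\vec{T}\rangle| \leq |\nabla^Tf||\Phi|, \qquad |\langle df \wedge dg \wedge \Phi,\,\vec{T}\rangle| \leq |\nabla^Tf||\nabla^Tg||\Phi|.$$

\subsection{Excess}
Given an exact form $\omega$ and a constant $M \geq 1$ with $|\omega| \leq M$, we define the excess
$$e := M - \langle \omega,\,\vec{T}\rangle \geq 0.$$
Unless stated otherwise, $M = 1$.

\begin{lem}\label{Excess}
If $T,\,T' \in \cC(\varphi)$ and $\M(T) \leq \M(T')$, then
$$\int e\,d\mu_T \leq \int e\,d\mu_{T'}.$$
Moreover, $e \geq 1$ where $\omega = 0$, and $e \geq \frac{1}{2}|\nabla^Tx_i|^2$ where $\omega$ does not involve $dx_i$. If $M = 1$, then $e \geq \frac{1}{2}|\vec{T} - \omega|^2$.
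\end{lem}
\begin{proof}
The integral is $M\,\M(T) - T(\omega)$, so the first claim follows from (\ref{Stokes}). The part of $\vec{T}$ that does not involve the $x_i$ direction has norm $(1 - |\nabla^Tx_i|^2)^{1/2}$, which gives the bound by $|\nabla^Tx_i|^2$. The other claims are immediate.
\end{proof}

We fix two smooth functions on $\R$. The first is a nondecreasing function $h$ with $h = 0$ on $(-\infty,\,-1]$ and $h = 1$ on $[1,\,\infty)$. The second is an even function $a$ with
$$0 \leq a \leq 1, \quad a = 1 \text{ near } 0, \quad a(s) = 0 \text{ for } |s| \geq 4, \quad a^2 + 4(a')^2 \leq 1.$$
One can take for $a$ the cosine of a function that goes from $0$ to $\pi/2$ with slope at most $1/2$.

Finally, if $t$ is a group of $k \geq 1$ of the variables $x_i$ and $dt$ is a unit volume form in these variables, its \emph{radial primitive} is $\tau = k^{-1}\iota_t\,dt$. It satisfies $d\tau = dt$, and $|\tau| \leq 1$ in $\Omega$.

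\section{Example with a thin tube}\label{Two}
In this section we prove Theorem \ref{Thin}. The boundary data force two thin strips in $\Omega$ to cross. An unconstrained minimizer would cover the crossing twice at one height, and once negatively at another. A Cartesian minimizer must instead join the two heights by a thin tube.

Fix $\eps \in (0,\,1/100)$ and set $L = 1/\eps$. We will choose $\Lambda$ large depending on $\eps$, and then $\eta$ small depending on $\Lambda$. Our maps take values in $\R^2 \subset \R^m$, and distances in the target are computed using only $(y_1,\,y_2)$.

\subsection{Boundary Data}
Let $(\ell_1,\,\ell_2,\,\ell_3,\,\ell_4) = (x_1,\,-x_1,\,x_2,\,-x_2)$, and set
$$H_j = \{\ell_j > \eps\}, \quad P_j = \partial H_j, \quad N = \sum_{j=1}^4 \chi_{H_j}, \quad E = \{|x_1| < \eps,\,|x_2| < \eps\}.$$
Then $N = 0$ in $E$, and $N = 2$ in the four corner regions. We orient $P_j$ by the constant form $dt^j$ in the variables orthogonal to $\ell_j$ that satisfies $d\ell_j \wedge dt^j = dx$. If $\theta$ is an $(n-1)$-form with compact support and $d\theta = \psi\,dx$, then
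\begin{equation}\label{Plane}
\int_{P_j}\theta = -\int_{H_j}\psi.
\end{equation}

In the target, let $A = (0,\,0)$ and $B = (L,\,0)$. For $j = 1,\,\dots,\,4$, let $\sigma_j$ be the polygonal path with successive vertices
$$A, \quad \Lambda(-j^2,\,j), \quad \Lambda(j^2,\,j), \quad B.$$
These paths meet only at their endpoints. Let $\Gamma$ be their union.

We define a smooth map $U : [-1,\,1]^2 \rightarrow \R^2$, first on the grid where one coordinate lies in $\{-1,\,0,\,1\}$. Let $U = B$ at the four corners, and $U = A$ at the other five nodes. On the edge from $(0,\,i)$ to $(1,\,i)$, let $U$ trace $\sigma_1$ if $i = \pm 1$, and $\sigma_1$ followed by the segment from $B$ to $A$ if $i = 0$. Define $U$ in the same way on the edges from $(0,\,i)$ to $(-1,\,i)$, from $(i,\,0)$ to $(i,\,1)$, and from $(i,\,0)$ to $(i,\,-1)$, using $\sigma_2$, $\sigma_3$ and $\sigma_4$ respectively. We take smooth parametrizations that are constant near the nodes, and extend $U$ smoothly to the square. For $0 < \eta < \eps$ let
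$$w_\eta(x) = U(s_\eta(x_1),\,s_\eta(x_2)), \qquad s_\eta(z) = h\Big(\frac{z - \eps}{\eta}\Big) - h\Big(\frac{-z-\eps}{\eta}\Big).$$

As $\eta \rightarrow 0$ the graphs of $w_\eta$ have bounded area. They converge weakly to the current $T_*$ made of the following pieces over $\Omega$:
\begin{itemize}
\item the horizontal sheets $\{N = 2\} \times \{B\}$ and $\{N \leq 1\} \times \{A\}$;
\item the four strips $P_j \times \sigma_j$, oriented by (length form of $\sigma_j$)$\,\wedge\,dt^j$;
\item the tube $\partial E \times [A,\,B]$.
\end{itemize}
There is no contribution over the edges $\{|x_1| = |x_2| = \eps\}$ of $E$. Indeed, the part of the graph near an edge converges to the product of the edge with the image under $U$ of a unit square. This image is a compactly supported $2$-current in $\R^2$. Its boundary is, for example,
$$(\sigma_1 - [A,\,B]) + \sigma_3 - \sigma_1 - (\sigma_3 - [A,\,B]) = 0,$$
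so the image vanishes.

\begin{lem}\label{Competitor}
If $\eta$ is small and $\varphi = w_\eta|_{\partial\Omega}$, then there is a Cartesian current $T'$ with data $\varphi$ such that $\M(T' - T_*) \leq 1$.
\end{lem}
\begin{proof}
For $k > 1/\eta$ let
$$\eta_k(x) = \max\{\eta - (1 - |x|)/2,\ 1/k\}, \qquad u_k(x) = w_{\eta_k(x)}(x).$$
Then $u_k = \varphi$ on $\partial\Omega$, and $u_k = w_{1/k}$ in $B_{1-2\eta}$. The area element of $G_{u_k}$ is at most
$$C(\Lambda)\big(1 + \eta_k^{-1}\chi_{Y_1} + \eta_k^{-1}\chi_{Y_2} + \eta_k^{-2}\chi_{Y_1 \cap Y_2}\big), \qquad Y_i = \{||x_i| - \eps| < \eta_k(x)\}.$$
The function $\eta_k$ is $\frac{1}{2}$-Lipschitz. So in $Y_i$ it is comparable to its value at the nearest point of $\{|x_i| = \eps\}$, and in $Y_1 \cap Y_2$ to its value at the nearest point of an edge of $E$. We integrate first in the directions normal to these planes, which are transversal to $\partial\Omega$. This shows that the area of $G_{u_k}$ over $\{|x| > 1 - 3\eta\}$ is at most $C(\Lambda)\eta$. The same bound holds for $T_*$. A subsequential limit $T'$ of $G_{u_k}$ agrees with $T_*$ over $B_{1-2\eta}$, and the lemma follows.
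\end{proof}

We fix this $\varphi$, and let $T$ be any Cartesian minimizer with data $\varphi$. Note that $\M(T) \leq C(n)\Lambda$.

\subsection{Calibration}
Let $I$ be one of the three segments of $\sigma_j$. Let $(y_\parallel,\,y_\perp)$ be orthonormal coordinates in $\R^2$ such that $I \subset \{y_\perp = 0\}$ and $y_\parallel$ increases along $I$. Let $\tau^j$ be the radial primitive of $dt^j$, and set
$$\alpha_I = \chi_I(y_\parallel)\,a(y_\perp)\,dy_\parallel, \qquad \omega_I = -d(\alpha_I \wedge \tau^j) = \alpha_I \wedge dt^j - d\alpha_I \wedge \tau^j.$$
Here $0 \leq \chi_I \leq 1$ is a cutoff supported in $I$. The angles between adjacent segments are bounded below, and segments that are not adjacent are at distance at least $L$ for $\Lambda$ large. We can therefore arrange that the twelve forms $\alpha_I$ have disjoint supports, and that $\chi_I = 1$ except within a universal distance of the ends of $I$.

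No derivative of $\chi_I$ appears in $d\alpha_I$, so $|\omega_I|^2 \leq a^2 + (a')^2 \leq 1$. Let $\omega = \sum_I \omega_I$. On $T_*$, the excess vanishes on the strips wherever $\chi_I = 1$. The rest of $T_*$ has mass at most $C(n)(1 + \eps L)$. By Lemmas \ref{Excess} and \ref{Competitor},
\begin{equation}\label{Exc1}
\int e\,d\mu_T \leq C(n), \qquad \text{and } e = 1 \text{ where } \dist(y,\,\Gamma) \geq 4.
\end{equation}

\subsection{The Tube}
The next lemma says that $T$ must leave the neighborhood of $\Gamma$.

\begin{lem}\label{Tube}
If $\Lambda$ is large depending on $\eps$, then for each $s \in [5,\,L/4 - 1]$ we have
$$\mu_T\big(B_{1/2} \times \{s < \dist(y,\,\Gamma) < s + 1\}\big) > 0.$$
\end{lem}
\begin{proof}
Suppose not. Let $0 \leq \kappa(y) \leq 1$ be smooth, with $\kappa = 1$ near $\{\dist(\cdot,\,\Gamma) \leq s\}$ and $\kappa = 0$ near $\{\dist(\cdot,\,\Gamma) \geq s+1\}$. Let $\beta_0$ be a smooth nonincreasing function with $\beta_0 = 1$ on $(-\infty,\,-1/4]$ and $\beta_0 = 0$ on $[1/4,\,\infty)$. On $\{\dist(\cdot,\,\Gamma) < L/4\}$ define
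$$\beta(y) = \begin{cases} \beta_0(y_1/\Lambda), & y_2 \geq \Lambda/2, \\ \chi_{\{y_1 < L/2\}}, & y_2 < \Lambda/2. \end{cases}$$
This function is smooth for $\Lambda$ large. It equals $1$ near the first segment of each $\sigma_j$ and $0$ near the last. Its differential is supported in the rectangles
$$R_j = \{|y_1| \leq \Lambda/4,\ |y_2 - j\Lambda| < L/4\},$$
where it equals $\xi := \Lambda^{-1}\beta_0'(y_1/\Lambda)\,dy_1$.

Take nonnegative functions $\psi_\pm \in C_0^\infty(B_{1/2})$ with integral one, such that $\psi_+$ is supported in $E$ and $\psi_-$ in $\{N = 2\}$. Let $\psi = \psi_+ - \psi_-$. Since $\int \psi = 0$, we have $\psi\,dx = d\theta$ for a form $\theta$ with compact support in $B_{1/2}$. Since $\nu_T \geq 0$, (\ref{Marginal}) gives
\begin{equation}\label{AtMostOne}
T(\beta\kappa\,d\theta) = \int \beta\kappa\psi\,d\nu_T \leq 1.
\end{equation}
We will show that the left side is close to $2$. In the rest of the proof, constants depend on $\eps$ but not on $\Lambda$.

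We have $T(d(\beta\kappa\theta)) = 0$, and $T(\beta\,d\kappa \wedge \theta) = 0$ by assumption. Let $\kappa_j = \kappa_0(y_2 - j\Lambda)$, where $\kappa_0$ is a cutoff supported in $(-5,\,5)$ and equal to $1$ on $[-4,\,4]$. In $R_j$, we have $\kappa = \kappa_j$ except where $e = 1$. By (\ref{Exc1}),
$$T(\beta\kappa\,d\theta) = -T(\kappa\,d\beta \wedge \theta) = -\sum_{j=1}^4 T(\kappa_j\,\xi \wedge \theta) + O(\Lambda^{-1}).$$

Fix $j$. Integrating the coefficient of $dt^j$ in one of the variables orthogonal to $\ell_j$, we write $\theta = d\theta' + d\ell_j \wedge \theta''$ with $\theta'$ and $\theta''$ smooth on $\R^n$. Then
$$\kappa_j\,\xi \wedge \theta = -d(\kappa_j\,\xi \wedge \theta') + \Psi_j, \qquad \Psi_j := d\kappa_j \wedge \xi \wedge \theta' + \kappa_j\,\xi \wedge d\ell_j \wedge \theta''.$$
The form $\Psi_j$ vanishes on $T_*$. On the support of $d\kappa_j \wedge \xi$ we have $e = 1$, and in $R_j$ we have $|\nabla^T\ell_j|^2 \leq 2e$. Hence
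$$|T(\Psi_j)| \leq C\Lambda^{-1}\int \sqrt{e}\,d\mu_T \leq C\Lambda^{-1}\M(T)^{1/2} \leq C\Lambda^{-1/2}.$$
The exact term has norm $O(\Lambda^{-1})$. So its values on $T$ and $T_*$ differ by $O(\Lambda^{-1})$, by (\ref{Stokes}) and Lemma \ref{Competitor}. Finally, (\ref{Plane}) gives
$$T_*(\kappa_j\,\xi \wedge \theta) = -\int_{P_j}\theta = \int_{H_j}\psi.$$
Summing over $j$, we obtain
$$T(\beta\kappa\,d\theta) = -\int N\psi + O(\Lambda^{-1/2}) = 2 + O(\Lambda^{-1/2}).$$
This contradicts (\ref{AtMostOne}) for $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thin}]
For each odd integer $s \in [5,\,L/4 - 1]$, Lemma \ref{Tube} gives a point $p_s \in B_{1/2} \times \R^m$ of density at least one, whose $y$ component is at distance between $s$ and $s+1$ from $\Gamma$. The balls $B_{1/2}(p_s)$ are disjoint, and $e = 1$ in each of them. By (\ref{Exc1}) their total mass is at most $C(n)$. The number of balls is comparable to $L$, so one of them has mass at most $C(n)\eps$. We conclude by taking $\eps$ small.
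\end{proof}

\section{Example with a prescribed wall}\label{Prescribed}
In this section we prove Theorem \ref{Wall}. We write $x = (x',\,t) \in \R^2 \times \R^{n-2}$, and let $\tau$ be the radial primitive of $dt$. Set
$$D_+ = D, \qquad D_- = \R^2 \setminus \overline{D}, \qquad S = (\gamma \times \R^{n-2}) \cap \Omega,$$
and let $|S| = \mathcal{H}^{n-1}(S)$. Let $\rho(x')$ be the signed distance to $\gamma$, positive in $D_+$.

\subsection{Boundary Data}
We first construct a smooth map $v$ on a neighborhood of the closed unit disk. It will vanish to infinite order on $\gamma$, have rank two almost everywhere, and satisfy $\pm v^1 > 0$ in $D_\pm$.

\emph{The case $m = 2$.} Choose $R > 1$ such that $\gamma$ is transversal to $\partial B_R$ and has no component in $\overline{B_R}$. Each component $V$ of $B_R \setminus \gamma$ is then simply connected. Let $f$ be the harmonic measure of $\partial V \cap \partial B_R$ in $V$, and let $f^*$ be a harmonic conjugate. Both are smooth up to $\gamma \cap B_R$, and $0 < f < 1$ in $V$. For $V \subset D_\pm$ set
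$$v = e^{-1/f}(\pm 1,\ f^*).$$
Then $\det Dv = \pm f^{-2}e^{-2/f}|\nabla f|^2$, so $\pm\det Dv > 0$ almost everywhere in $D_\pm$.

\emph{The case $m \geq 3$.} Choose $R > 1$ with $\gamma \subset B_R$. Each component $V$ of $B_R \setminus \gamma$ is a smooth bounded planar domain. So there is a proper holomorphic map from $V$ onto the unit disk that is smooth on $\overline{V}$ (the Ahlfors map; see \cite{Ah}, \cite{Be}). Let $K_\pm \subset \R^3$ be the unit sphere centered at $\pm e_1$. Fix a smooth map $q_\pm$ from the closed disk to $K_\pm$ that is a diffeomorphism from the open disk to $K_\pm \setminus \{0\}$ and vanishes to infinite order on the circle. We use $q_\pm$ to orient $K_\pm$. For $V \subset D_\pm$, let $v$ be the Ahlfors map followed by $q_\pm$. Then $v$ maps $D_\pm$ to $K_\pm$ with positive Jacobian almost everywhere.

In both cases let $J = |\partial_1v \wedge \partial_2v|$. For $\Lambda \geq 1$ we define
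$$\mathcal{R}(\Lambda) := \frac{1}{\Lambda}\int_\Omega \Big(\sqrt{1 + \Lambda^2|Dv|^2 + \Lambda^4J^2} - \Lambda^2J\Big)\,dx.$$
The integrand divided by $\Lambda$ is at most $1 + |Dv|$, and it tends to zero where $J > 0$. Hence $\mathcal{R}(\Lambda) \rightarrow 0$ as $\Lambda \rightarrow \infty$. Let $L = \Lambda(\mathcal{R}(\Lambda) + \Lambda^{-1})^{1/2}$, so that
\begin{equation}\label{Scales}
L = o(\Lambda), \qquad \Lambda\mathcal{R}(\Lambda) + 1 = o(L).
\end{equation}
We set
$$u(x) = \Lambda v(x') + L\,h(\rho(x')/\eta)\,e_1, \qquad \varphi = u|_{\partial\Omega}, \qquad G = G_u,$$
where $\eta$ is very small depending on $\Lambda$. We call $\{|\rho| < \eta\}$ the layer. In the layer, $\Lambda v$ and $\Lambda Dv$ are $O(\eta^2)$ for fixed $\Lambda$. Outside it, $u^1 \leq 0$ or $u^1 \geq L$.

Let $T$ be any graphical minimizer with data $\varphi$. Below, all limits are taken as $\Lambda \rightarrow \infty$.

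\subsection{Calibration}
If $m = 2$, let $\alpha = \chi(y_1)\,dy_1 \wedge dy_2$. Here $|\chi| \leq 1$ is smooth, and equals $-1$ for $y_1 \leq 0$, $0$ for $4 \leq y_1 \leq L-4$, and $1$ for $y_1 \geq L$. If $m \geq 3$, let
$$\alpha = \sum_\pm a(r_\pm - \Lambda)\,r_\pm^2\,\sigma_\pm.$$
Here $r_+$ and $r_-$ are the distances in $\R^3$ from $(L + \Lambda)e_1$ and $-\Lambda e_1$. The forms $\sigma_\pm$ are the solid angle forms about these points, oriented as $K_\pm$. In both cases we set
$$\omega = d(\alpha \wedge \tau) = \alpha \wedge dt + d\alpha \wedge \tau.$$
This form vanishes for $4 \leq y_1 \leq L - 4$, and does not involve $dx_1$ or $dx_2$. When $m = 2$ we have $|\omega| \leq 1$. When $m \geq 3$ we have
$$|\omega|^2 \leq a^2 + (a' + 2a/r_\pm)^2 \leq 1 + 8r_\pm^{-2}.$$
So we may define the excess using $M = 1 + C\Lambda^{-2}$.

Outside the layer, the pullback of $\omega$ to the graph $G$ is $\Lambda^2J\,dx$. Inside the layer, the pullback is bounded as $\eta \rightarrow 0$, and the area element is $L\eta^{-1}h'(\rho/\eta) + O(1)$. So for $\eta$ small the excess of $G$ has integral at most $L|S| + \Lambda\mathcal{R}(\Lambda) + C$. By Lemma \ref{Excess} and (\ref{Scales}),
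\begin{equation}\label{Exc2}
\int e\,d\mu_T \leq L|S| + o(L).
\end{equation}

\subsection{The Horizontal Part}
The key point is that $T$ jumps across $S$, and nowhere else, in the following sense.

\begin{lem}\label{Horizontal}
We have $\nu_T(\{x' \in D_+,\ y_1 \leq L\}) + \nu_T(\{x' \in D_-,\ y_1 \geq 0\}) \rightarrow 0$.
\end{lem}
\begin{proof}
Let $\zeta \in C_0^\infty(D_+)$ with $0 \leq \zeta \leq 1$. Choose a smooth nondecreasing function $0 \leq b \leq 1$ that vanishes near $(-\infty,\,0]$ and equals $1$ on a half-line containing $v^1(\operatorname{spt}\zeta \cap \overline{B_1})$. Write $b_\Lambda = b(y_1/\Lambda)$. Then
$$d(b_\Lambda\zeta\,dx_1 \wedge dx_2 \wedge \tau) = b_\Lambda\zeta\,dx + \zeta\,db_\Lambda \wedge dx_1 \wedge dx_2 \wedge \tau.$$
The last term vanishes on $G$, because $u$ depends only on $x'$. Its integral over $T$ is at most
$$C\Lambda^{-1}\int |\nabla^Tx_1||\nabla^Tx_2|\,d\mu_T \leq C\Lambda^{-1}\int e\,d\mu_T \leq CL/\Lambda \rightarrow 0.$$
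By (\ref{Stokes}),
$$\int b_\Lambda\zeta\,d\nu_T = \int_\Omega b(u^1/\Lambda)\,\zeta\,dx + o(1) = \int_\Omega \zeta\,dx + o(1).$$
In view of (\ref{Marginal}), this says that $\int(1 - b_\Lambda)\zeta\,d\nu_T \rightarrow 0$. For $\Lambda$ large, $b_\Lambda = 0$ on $\{y_1 \leq L\}$. Since $\nu_T \geq 0$, the integral of $\zeta$ over $\{y_1 \leq L\}$ tends to zero. We now let $\zeta$ increase to $\chi_{D_+}$ and use (\ref{Marginal}) again. The argument for $D_-$ is the same.
\end{proof}

\subsection{The Wall}
Let $\chi_0$ be a smooth function supported near $0$, with $\chi_0(0) = 1$ and $0 \leq \chi_0 \leq 1$. Set
$$\lambda = \chi_0(\rho)(\partial_1\rho\,dx_2 - \partial_2\rho\,dx_1), \qquad \omega_W = dy_1 \wedge \lambda \wedge dt.$$
Then $|\omega_W| \leq 1$, and $\omega_W$ is a volume form on $W$. We use it to orient $W$.

Let $\psi \in C^\infty(\R^n)$ and $g \in C_0^\infty((4,\,L-4))$. Only the layer contributes to
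$$G(g(y_1)\psi\,\omega_W) = \int_\Omega g(u^1)\,\psi\,\chi_0(\rho)\,\nabla u^1 \cdot \nabla\rho\,dx.$$
By the coarea formula for $\rho$, this differs from $\int g\int_S\psi$ by at most $C(\Lambda)\eta^{1/2}\|g\|_{C^1}\|\psi\|_{C^1}$. We choose $\eta$ so that $C(\Lambda)\eta^{1/2} \rightarrow 0$, and so that $\Lambda v \rightarrow 0$ uniformly in the layer.

Let $\hat{g}(y_1) = \int_0^{y_1}g$, and write $d(\psi\lambda \wedge dt) = \tilde{\psi}(x)\,dx$. Applying (\ref{Stokes}) to $\Xi = \hat{g}\psi\lambda \wedge dt$ gives
$$(T - G)(g\psi\,\omega_W) = -\int \hat{g}\tilde{\psi}\,d\nu_T + \int \hat{g}\tilde{\psi}\,d\nu_G.$$
Lemma \ref{Horizontal} also holds for $G$, by inspection. By that lemma and (\ref{Marginal}), each integral on the right equals $\int g\int_{\Omega \cap \{x' \in D\}}\tilde{\psi}$, up to an error $o(1)\|g\|_{L^1}$. Thus for each fixed $\psi$,
\begin{equation}\label{Flux}
T(g\psi\,\omega_W) = \int g\int_S\psi + o(1)\big(\|g\|_{L^1} + \|g\|_{C^1}\big).
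\end{equation}

\begin{proof}[Proof of Theorem \ref{Wall}]
Take $\psi = 1$ in (\ref{Flux}), and a cutoff $0 \leq g \leq 1$ that equals $1$ on $[5,\,L-5]$. On the support of $g$ we have $e \geq 1$. Comparing with (\ref{Exc2}) gives
$$\int_{\{5 \leq y_1 \leq L-5\}}\big(1 - \langle\omega_W,\,\vec{T}\rangle\big)\,d\mu_T = o(L).$$
The integrand is nonnegative. We project this measure to the $y_1$ axis and apply the weak type inequality for the maximal function. This gives a point $s \in [L/3,\,2L/3]$ at which the maximal function tends to zero. Translate $T$ by $-se_1$. Then for every $R$,
\begin{equation}\label{Tilt}
\frac{1}{2}\int_{\{|y_1| < R\}}|\vec{T} - \omega_W|^2\,d\mu_T \leq \int_{\{|y_1| < R\}}\big(1 - \langle\omega_W,\,\vec{T}\rangle\big)\,d\mu_T \rightarrow 0.
\end{equation}
Together with (\ref{Flux}), this shows that for all fixed $\psi \in C^\infty(\R^n)$ and $g \in C_0^\infty(\R)$,
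\begin{equation}\label{Conv}
\int g(y_1)\psi(x)\,d\mu_T \rightarrow \int g\int_S\psi.
\end{equation}

It remains to control $y' = (y_2,\,\dots,\,y_m)$. Let $\chi_1(y')$ be smooth and nonnegative, equal to $0$ near the origin and to $1$ outside a small ball. The form
$$\Xi = \chi_1(y')\,g(y_1)\,dy_1 \wedge \lambda \wedge \tau$$
vanishes near the translate of $G$ for $\Lambda$ large, so $T(d\Xi) = 0$. We have
$$d\Xi = \chi_1g\,\omega_W + g\,d\chi_1 \wedge dy_1 \wedge \lambda \wedge \tau - \chi_1g\,dy_1 \wedge d\lambda \wedge \tau.$$
The last two terms contain only $n-3$ of the differentials $dt_i$, so they are orthogonal to $\omega_W$. By (\ref{Tilt}) their integrals over $T$ tend to zero, and it follows that $\int\chi_1g\,d\mu_T \rightarrow 0$.

Combining this with (\ref{Conv}), we see that $\mu_T$ converges to the volume measure of $W$. By (\ref{Tilt}) the oriented tangent planes converge as well. So $T \rightarrow W$ as currents and as varifolds. The theorem follows by taking $\Lambda = k$.
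\end{proof}

\begin{proof}[Proof of Corollary \ref{Ratio}]
Given $r$ small, choose $\gamma$ to meet the closed unit disk in a single arc of length at most $4$, which has length at least $1$ inside $B_{r/2}$. Then $W$ has mass at most $C(n)$ in $\overline{B_{1/2}}$, while $\Theta_W(0,\,r) \geq c(n)/r$. Theorem \ref{Wall} gives the first claim.

For $m \geq 3$, let $\gamma$ be a circle of radius $\eps$ through the origin. Then $W$ has mass at most $C(n)\eps$ in the closed unit ball. For $k$ large, the translate of $T_k$ has mass at most $C(n)\eps$ in $B_{3/4}$, and has points of density at least one in $B_{1/4}$. Any such point satisfies (\ref{Small}) if $\eps$ is small.
\end{proof}

\section{Example with bounded mass}\label{Mass}
In this section we prove Theorem \ref{Bounded}. The heavy sheet is now a fixed piece of a catenoid. We displace it by an amount $\eps$ in three horizontal directions. A tube of radius $\eps$ then has area of order $\eps^2$, which is the order of the Dirichlet energy of the displacement. We arrange that the tube costs less than keeping the sheet vertical.

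We write $x = (x',\,t) \in \R^3 \times \R^{n-3}$ and $t = (t_1,\,t'')$. Let $\bar{y} = (y_1,\,\dots,\,y_4)$ and $r = |\bar{y}|$. Let $\sigma$ be the pullback of a volume form of $\mathbb{S}^3$ under $\bar{y}/r$, so that $|\sigma| = r^{-3}$. Its sign is fixed below.

\subsection{Calibration}
Choose a smooth, odd, nondecreasing function $\vartheta$ with
$$\vartheta'(0) > 0, \qquad \vartheta'(z) \leq \frac{1}{20(1 + |z|)}, \qquad \vartheta(z) = \frac{\pi}{2} \text{ for } z \geq z_0,$$
where $z_0$ is a universal constant. Let $R = 2z_0 + 4$ and $\cA = \{|r - \Lambda| < R\}$. For $\Lambda$ large, the function $k(r) = (2(r/\Lambda)^6 - 1)^{1/2}$ lies between $1/2$ and $2$ in $\cA$. There we define
$$z = t_1 - \int_\Lambda^r \frac{ds}{k(s)}, \qquad F = \frac{\Lambda^3}{\sqrt{2}}\Big(t_1 + \int_\Lambda^r k(s)\,ds\Big).$$
Then $|\nabla F| = r^3$ and $\nabla F \cdot \nabla z = 0$. The set $\{z = 0\}$ is a graph $r = \rho(t_1)$ with $\rho' = k(\rho)$. Let
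$$K = \{x' = 0,\ |t| < 1,\ r = \rho(t_1)\} \subset \R^n \times \R^4.$$
The form $dF \wedge \sigma \wedge dt''$ is a volume form on $K$, and we use it to orient $K$. (If $n = 4$, the factor $dt''$ is absent.) Set
$$\omega_K = d\big(\cos\vartheta(z)\,F\,\sigma\big) \wedge dt''.$$
For $|t_1| \leq 1$ we have $|r - \Lambda| \leq 2(1 + |z|)$. Hence $\omega_K$ is supported in $\{|r - \Lambda| \leq R - 2\}$, and we extend it by zero. We also have $|F||\nabla z| \leq 10r^3(1 + |z|)$ for $\Lambda$ large, so
\begin{equation}\label{CatNorm}
|\omega_K|^2 = \cos^2\vartheta + r^{-6}F^2|\nabla z|^2(\vartheta')^2\sin^2\vartheta \leq 1 - \tfrac{3}{4}\sin^2\vartheta.
\end{equation}

Let $y_0 = (\Lambda + R + 16)e_1$, let $\tau$ be the radial primitive of $dx$, and set
$$\omega = \omega_K + d\big(a(|\bar{y} - y_0|)\,\tau\big).$$
The two terms have disjoint supports, so $|\omega| \leq 1$. Moreover, $\omega = dx$ at height $y_0$, and
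\begin{equation}\label{Gap}
\omega = 0 \quad \text{outside of } \cA \cup \{r > \Lambda + R + 12\}.
\end{equation}

\subsection{Boundary Data}
Let $f(x') = (-\cos\pi|x'|,\ \sin(\pi|x'|)\,x'/|x'|)$. This map is a diffeomorphism from the open unit ball of $\R^3$ to $\mathbb{S}^3 \setminus \{e_1\}$, and it sends the boundary to $e_1$. Let $\phi = f^{-1}$. One singular value of $D\phi$ is $1/\pi$. The other two are equal, and lie between $1/\pi$ and $C/\dist(\cdot,\,e_1)$. In particular $\phi \in H^1(\mathbb{S}^3)$. We regard $\phi$ as a function on $K$, through $\bar{y}/r$.

For $\eps$ small, let
$$u(x) = \begin{cases} \rho(t_1)f(x'/\eps), & |x'| \leq \eps, \\ y_0, & |x'| \geq 2\eps, \end{cases}$$
and let $u$ be linear in $|x'|$ in between. The graph $G = G_u$ has three parts.
\begin{itemize}
\item Over $\{|x'| > 2\eps\}$ the excess vanishes.
\item Over $\{\eps < |x'| < 2\eps\}$ we have a tube of area at most $C(n)\eps^2$. The constant does not depend on $\Lambda$.
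\item Over $\{|x'| < \eps\}$, $G$ is the graph $x' = \eps\phi$ over all of $K$ but a set of measure $o(1)$. We choose the sign of $\sigma$ so that the orientations agree.
\end{itemize}
On the last part, the excess has integral at most $\int_K\big(\det(I + \eps^2\nabla\phi^T\nabla\phi)^{1/2} - 1\big)$. This integrand is bounded by $C\eps^2(1 + |\nabla\phi|^2)$. By dominated convergence,
\begin{equation}\label{Exc3}
2\int e\,d\mu_G \leq \eps^2\Big(\int_K|\nabla\phi|^2 + C_0\Big) + o(\eps^2), \qquad C_0 = C_0(n).
\end{equation}

To get smooth data, let $\tilde{u}$ be a mollification of $u$ such that
$$|\M(G_{\tilde{u}}) - \M(G)| \leq \eps^3, \qquad |(G_{\tilde{u}} - G)(\Phi)| \leq \eps^3\|\Phi\|_{C^1}$$
for all forms $\Phi$. Let $\varphi = \tilde{u}|_{\partial\Omega}$, and let $T$ be any graphical minimizer with data $\varphi$. We may then compare $T$ with $G$ up to errors $O(\eps^3)$. In particular, (\ref{Exc3}) holds with $T$ in place of $G$.

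We now fix $\Lambda$. For a smooth map $\psi : \overline{K} \rightarrow \R^3$, let $m_\psi$ be the minimum of $|\partial_\xi\psi|$ over the unit vectors $\xi$ tangent to the spheres $\{t = \text{const}\}$ in $K$.

\begin{lem}\label{Harmonic}
If $\Lambda$ is large depending on $n$, then there is a smooth map $\psi : \overline{K} \rightarrow \R^3$ with harmonic components such that
$$\int_K|\nabla(\phi - \psi)|^2 + C_0 < \int_{K \cap \{|t| < 1/4\}}m_\psi^2.$$
\end{lem}
\begin{proof}
The metric of $K$ is $2(\rho/\Lambda)^6dt_1^2 + |dt''|^2 + \rho^2g_{\mathbb{S}^3}$. If $Y$ is a spherical harmonic with eigenvalue $\lambda$, then $g(t_1)Y$ is harmonic on $K$ provided $g'' = 2\lambda\rho^4\Lambda^{-6}g$. The solution with $g(0) = 1$ and $g'(0) = 0$ satisfies $|g - 1| + |g'| \leq C(\lambda)\Lambda^{-2}$.

Given $\delta_0 > 0$, approximate $\phi$ in $H^1(\mathbb{S}^3)$ by a finite sum of spherical harmonics, and extend each term in this way. The volume of $K$ is comparable to $\Lambda^3$. So for $\Lambda$ large we obtain a harmonic map $\psi$ with $\int_K|\nabla(\phi - \psi)|^2 \leq \delta_0\Lambda$. On the other hand,
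$$m_\psi \geq \frac{1}{\pi\rho} - |\nabla(\phi - \psi)|,$$
so the right side in the lemma is at least $(c(n) - \delta_0)\Lambda$. We take $\delta_0$ small, and then $\Lambda$ large.
\end{proof}

From now on $\Lambda$ and $\psi$ are fixed, and limits are taken as $\eps \rightarrow 0$. Note that $|\varphi|$ and $\M(T)$ are bounded by a constant depending only on $n$.

\subsection{The Sheet Is Not Vertical}
Let $\Pi(x,\,y) = (0,\,t,\,\rho(t_1)\bar{y}/r)$. This is a retraction of $\overline{\Omega} \times \cA$ onto $\overline{K}$, and we write $\psi$ for $\psi \circ \Pi$. Let $\cG$ be the set of points with $y \in \cA$ and $e < \eps^{1/2}$. By (\ref{Exc3}),
\begin{equation}\label{Bad}
\mu_T\big((\overline{\Omega} \times \cA) \setminus \cG\big) = O(\eps^{3/2}).
\end{equation}
By (\ref{CatNorm}) and Lemma \ref{Excess}, on $\cG$ we have, uniformly, that $z = o(1)$ and that $\vec{T}$ is within $o(1)$ of the oriented tangent plane to $K$ at $\Pi(x,\,y)$. In particular, $D\Pi$ is within $o(1)$ of an oriented isometry between these two planes. Since $\omega_K$ does not involve $dx'$, on $\cG$ we also have
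\begin{equation}\label{Dirichlet}
e \geq 1 - \det\big(I - (\nabla^Tx')(\nabla^Tx')^T\big)^{1/2} = \big(\tfrac{1}{2} - o(1)\big)|\nabla^Tx'|^2.
\end{equation}

\begin{lem}\label{NotVertical}
For $\eps$ small, $\nu_T(B_{1/2} \times \cA) > 0$.
\end{lem}
\begin{proof}
Let $\chi(r)$ be a cutoff supported in $\cA$ that equals $1$ near $\{|r - \Lambda| \leq R - 2\}$. Both $T$ and $G$ have mass $O(\eps^2)$ on the support of $d\chi$. We apply (\ref{Stokes}) three times.

First, let $g$ be smooth on $\overline{K}$. Integrating in $t_1$, we write $g\,\mathrm{vol}_K = d\Xi_0$. Taking $\Xi = \chi\,\Pi^*\Xi_0$ and using (\ref{Bad}), we get
\begin{equation}\label{Id1}
\int_{\cG}g \circ \Pi\,d\mu_T \rightarrow \int_Kg.
\end{equation}

Second, take $\Xi = |x'|^2\cos\vartheta(z)\,F\,\sigma \wedge dt''$. Then $G(d\Xi) \rightarrow 0$. The form $d\Xi$ is the sum of $|x'|^2\omega_K$ and a term whose value on $\vec{T}$ is at most $C|\nabla^Tx'|$. The integral of this term tends to zero, by Lemma \ref{Excess}. Hence
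\begin{equation}\label{Id2}
\int_{\cG}|x'|^2\,d\mu_T \rightarrow 0.
\end{equation}

Third, take $\Xi = \chi\sum_{i=1}^3x_i\,\Pi^*(*d\psi^i)$, where $*$ is the Hodge operator of $K$. The forms $*d\psi^i$ are closed. Thus $G(d\Xi) = \eps\int_K\nabla\phi \cdot \nabla\psi + o(\eps)$, and on $\cG$ we have
$$\langle d\Xi,\,\vec{T}\rangle = \nabla^Tx' \cdot \nabla^T\psi + o(1)|\nabla^Tx'|.$$
Since $\int_{\cG}|\nabla^Tx'|\,d\mu_T = O(\eps)$, we conclude using (\ref{Bad}) that
\begin{equation}\label{Id3}
\int_{\cG}\nabla^Tx' \cdot \nabla^T\psi\,d\mu_T = \eps\int_K\nabla\phi \cdot \nabla\psi + o(\eps).
\end{equation}

We expand the square and use (\ref{Exc3}), (\ref{Dirichlet}), (\ref{Id1}) and (\ref{Id3}). This gives
\begin{equation}\label{Close}
\limsup_{\eps \rightarrow 0}\ \int_{\cG}|\eps^{-1}\nabla^Tx' - \nabla^T\psi|^2\,d\mu_T \leq \int_K|\nabla(\phi - \psi)|^2 + C_0.
\end{equation}

Suppose that $\nu_T(B_{1/2} \times \cA) = 0$ along a sequence $\eps \rightarrow 0$. Then at almost every point of $\cG \cap \{|x'| < 1/4,\ |t| < 1/4\}$, the tangent plane to $T$ contains a vertical unit vector $\xi$. Since $dt(\xi) = 0$, this vector is within $o(1)$ of a unit vector tangent to a sphere $\{t = \text{const}\}$ in $K$. Since $dx'(\xi) = 0$, the integrand in (\ref{Close}) is at least $m_\psi^2 \circ \Pi - o(1)$ at such points. By (\ref{Id1}) and (\ref{Id2}), the left side of (\ref{Close}) is at least $\int_{K \cap \{|t| < 1/4\}}m_\psi^2$. This contradicts Lemma \ref{Harmonic}.
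\end{proof}

\begin{proof}[Proof of Theorem \ref{Bounded}]
Let $Z = \{R + 4 < r - \Lambda < R + 8\}$. We claim that $\mu_T(B_{1/2} \times Z) > 0$ for $\eps$ small.

Suppose not. Let $b(r)$ be a smooth function that goes from $1$ to $0$ inside $Z$. For every form $\theta(x)$ with compact support in $B_{1/2}$ we have $T(b\,d\theta) = T(d(b\theta)) = 0$. So the projection of $b\,\nu_T$ has constant density in $B_{1/2}$. This density is an integer by the area formula, because $b$ takes only the values $0$ and $1$ almost everywhere over $B_{1/2}$. It is positive by Lemma \ref{NotVertical}. Hence
$$\nu_T(\{r < \Lambda + R + 8\}) \geq |B_{1/2}|.$$
But the left side tends to zero. Indeed, $\langle dx,\,\vec{T}\rangle = o(1)$ on $\cG$, and the rest of this region has mass $o(1)$ by (\ref{Gap}), (\ref{Exc3}) and (\ref{Bad}). This proves the claim.

We can therefore pick a point $p \in B_{1/2} \times Z$ of density at least one. By (\ref{Gap}), $e = 1$ in $B_{1/2}(p)$, so
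$$\mu_T(B_{1/2}(p)) \leq \int e\,d\mu_T \leq C(n)\eps^2.$$
Taking $\eps$ small completes the proof.
\end{proof}

\end{document}
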